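# A direct classification of compact Hermitian Gray manifolds with two Ricci eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Jelonek's classification of compact, conformally Kähler Gray manifolds with two eigenvalues of the Ricci tensor, including the existence of such metrics on $\mathbb{CP}^1$-bundles and on $\mathbb{CP}^n$.

*MS Classification:* 53C55, 53C25. *Key words and phrases:* Gray manifold, Hermitian metric, Killing tensor, first integral.

## 0. Introduction

Let $\rho$ and $\tau$ be the Ricci tensor and the scalar curvature of a $d$-dimensional Riemannian manifold $(M,g)$. One calls $(M,g)$ a Gray manifold, or an $\mathcal{AC}^\perp$-manifold, if $\rho-\frac{2\tau}{d+2}g$ is a Killing tensor. The notion goes back to Gray [G], and Besse [Bes] asked for the compact examples. Four-dimensional examples were found in [J-3]. The Kähler ones are the weakly Bochner-flat manifolds of [A-C-G], [A-C-G-T]. In [J-1] Jelonek classified the manifolds with the following property.

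$(*)$ *$(M,g,J)$ is a compact connected Hermitian Gray manifold of real dimension $2n\ge4$, conformal to a Kähler manifold. The tensor $\rho$ is $J$-invariant and has at most two eigenvalues at each point. The set $U$ where it has two is nonempty, and on $U$ one eigendistribution $\mathcal D$ is two-dimensional, integrable and totally geodesic.*

Apart from local products, these manifolds are $\mathbb{CP}^1$-bundles $\mathbb P(L\oplus\mathcal O)$ over Kähler–Einstein manifolds, or $\mathbb{CP}^n$, and their metrics are given by a linear ODE. On the bundles the eigenvalues differ everywhere and there is an opposite Hermitian structure. On $\mathbb{CP}^n$ both statements fail at exactly one point. Examples exist in all dimensions.

Our purpose is to prove all of this directly: Theorem 4.1 is the classification and Theorem 5.1 gives existence. The proof in [J-1] rests on the classification of special Kähler–Ricci potentials in the two long papers [D-M-1], [D-M-2]. We use neither that theory nor the theory of Hamiltonian 2-forms. Two observations take their place and shorten the rest.

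* The geodesic flow has a quadratic first integral, coming from $\rho$, and a linear one, coming from a Killing field. They show that $U$ is dense and determine the geometry near every point outside $U$.
* In a suitable coordinate the warping function is always a polynomial of degree at most two. Hence the three ODEs of [J-1] are a single equation with polynomial solutions. Existence then follows from linear algebra, Rolle's theorem and one integration by parts, with no series expansions.

Several ingredients are known. Lemma 1.1, the choice of the Killing field, and the variables $t,z$ are essentially those of [J-1]. First integrals have been used to prove density statements in [Ki], [M-R] and [J-2]; the last paper treats Kähler manifolds with a Killing tensor of our type, again by means of [D-M-1]. The Morse–Bott outline of Section 2 is that of [D-M-1]. The form of the metric is due to Bérard Bergery [Ber], and polynomial solutions occur in the Einstein case in [P-P]. The Kähler case of Section 5, with its positivity argument, is in [A-C-G-T].

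Two statements of [J-1] (arXiv version of April 2008) need correction. First, Kähler local products with parallel Ricci tensor, such as $T^2\times\mathbb{CP}^2$, satisfy $(*)$ and must be added to the list. Second, the existence criterion for Kähler metrics in Section 7 of [J-1], which reads $\kappa>s$ in our notation, is valid only for $n=2$. The correct criterion is Theorem 5.1(b), and it agrees with [A-C-G-T, Theorems 2–4].

## 1. Killing tensors

A symmetric endomorphism $S$ of $TM$ is a Killing tensor if $g((\nabla_XS)X,X)=0$ for all $X$. Equivalently, $g(S\dot\gamma,\dot\gamma)$ is constant along every geodesic $\gamma$. For a distribution $\mathcal D$ we denote by $\Pi$ the orthogonal projection onto $\mathcal D^\perp$, and we put $g_\perp=g(\Pi\,\cdot,\Pi\,\cdot)$.

**Lemma 1.1.** *Let $\mathcal D\neq0$ be an integrable, totally geodesic distribution on a connected manifold, and let $S=aI+\varphi\Pi$ with $\varphi$ nowhere zero. Then $S$ is a Killing tensor if and only if $a$ is constant, $d\varphi$ vanishes on $\mathcal D^\perp$, and $\mathcal L_V(g_\perp/\varphi)=0$ for all $V\in\Gamma(\mathcal D)$.*

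*Proof.* Let $X=V+E$ with $V\in\Gamma(\mathcal D)$ and $E\in\Gamma(\mathcal D^\perp)$. We have $g((\nabla_X\Pi)X,X)=-2g(\nabla_XV,E)=-2g(\nabla_EV,E)$, so
$$g((\nabla_XS)X,X)=da(X)|X|^2+d\varphi(X)|E|^2-\varphi\,(\mathcal L_Vg_\perp)(E,E).$$
Separate the terms by their degree in $V$. Those of degree 3 and 2 vanish if and only if $da=0$. The others then say that $d\varphi(E)=0$ and that $\mathcal L_V(g_\perp/\varphi)=0$ on $\mathcal D^\perp\times\mathcal D^\perp$. The remaining components of this Lie derivative vanish because $\mathcal D$ is integrable. $\diamondsuit$

From now on $m=n-1$, and $\lambda,\mu$ denote the eigenvalues of $\rho$ on $\mathcal D,\mathcal D^\perp$. On $U$ we have
$$S:=\rho-\frac{\tau}{n+1}I=aI+\varphi\Pi,\qquad a=\frac{m}{n+1}(\lambda-2\mu),\qquad\varphi=\mu-\lambda.\tag{1.1}$$
The function $|\varphi|$ is a constant multiple of the norm of the trace-free Ricci tensor. It therefore extends continuously by zero to $M\setminus U$.

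**Lemma 1.2.** *Assume $(*)$. Then $U$ is connected and dense, and $\lambda-2\mu$ is constant. A geodesic through a point of $M\setminus U$ is tangent to $\mathcal D$ at each of its points in $U$.*

*Proof.* On a component $U_0$ of $U$ the function $a$ is constant, by Lemma 1.1. With this constant, $K=S-aI$ is a Killing tensor on $M$, and along any geodesic
$$g(K\dot\gamma,\dot\gamma)=\varphi\,|\Pi\dot\gamma|^2\quad\text{in }U_0 .$$
Suppose that $\gamma$ starts at $x\in U_0$ and is not tangent to $\mathcal D$. Then $|\varphi|$ is bounded away from zero along $\gamma$ as long as $\gamma$ is in $U_0$, so $\gamma$ never leaves $U_0$. Hence $U_0$ contains $\exp_x(T_xM\setminus\mathcal D_x)$, which is dense by the Hopf–Rinow theorem. Thus $U=U_0$.

By continuity $K=0$ on $M\setminus U$. So $g(K\dot\gamma,\dot\gamma)\equiv0$ on every geodesic meeting this set, which is the last assertion. $\diamondsuit$

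## 2. $\mathcal{AC}^\perp$ Hermitian manifolds with two eigenvalues of the Ricci tensor

Assume $(*)$, and let $\tilde g=f^2g$ be Kähler, with $f>0$. A tilde marks objects defined by $\tilde g$.

The leaves of $\mathcal D$ are complex curves, hence $\tilde g$-minimal. Being totally geodesic for $g$, they have second fundamental form $-\tilde g\otimes\Pi\tilde\nabla\ln f$ for $\tilde g$. It follows that
$$\tilde\nabla f\in\mathcal D,\qquad\mathcal D\text{ is totally geodesic for }\tilde g.\tag{2.1}$$

**Lemma 2.1.** *Either $g$ is Kähler and $\nabla\rho=0$, or there is a nonconstant function $u$ on $M$ with the following properties. The function $f$ is an affine function of $u$. The field $v=\tilde\nabla u$ is holomorphic and lies in $\mathcal D$ on $U$. The field $\xi=Jv$ is Killing for both $\tilde g$ and $g$.*

*Proof.* If the $\tilde g$-Hessian of $u$ is $J$-invariant, then $v$ is holomorphic and $Jv$ is $\tilde g$-Killing. If moreover $f$ is a function of $u$, then $Jv$ preserves $f$, and so it is $g$-Killing.

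Suppose that $f$ is not constant. The tensor $\rho-\tilde\rho-2m f^{-1}\tilde\nabla df$ is a multiple of $\tilde g$, so $\tilde\nabla df$ is $J$-invariant. By (2.1) we can take $u=f$.

Suppose that $f$ is constant, so that $g$ is Kähler. In holomorphic coordinates $\nabla_k\rho_{i\bar j}=\nabla_i\rho_{k\bar j}$, because the Ricci form is closed. The Killing equation for $S$ therefore gives
$$2(n+1)\nabla_k\rho_{i\bar j}=\tau_kg_{i\bar j}+\tau_ig_{k\bar j}.$$
If $\tau$ is constant, then $\nabla\rho=0$. Otherwise apply $\nabla_l$, which commutes with $\nabla_k$. This gives $\tau_{il}g_{k\bar j}=\tau_{ik}g_{l\bar j}$, and by contraction $(n-1)\tau_{il}=0$. So the Hessian of $\tau$ is $J$-invariant. Lemma 1.1 shows that $\nabla\tau\in\mathcal D$, and we take $u=\tau$. $\diamondsuit$

We now describe the metrics that will appear. Let $(N,h)$ be a compact connected Kähler manifold of complex dimension $m$, with Kähler form $\omega_h$. Let $P\to N$ be a principal circle bundle with generator $\xi$ of period $2\pi$. Let $\theta$ be a connection form with $d\theta=s\omega_h$, where $s\ge0$ is a constant. On $(t_-,t_+)\times P$ put
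$$g=\frac{dt^2}{z(t)}+z(t)\theta^2+w(t)h,\qquad J(z\partial_t)=\xi,\qquad\mathcal D=\operatorname{span}\{\partial_t,\xi\},\tag{2.2}$$
and on $\mathcal D^\perp$ let $J$ be the lift of the complex structure of $N$. We require that $z>0$, that
$$z\to0\quad\text{and}\quad z'\to\mp2\qquad\text{as }t\to t_\pm,\tag{2.3}$$
and that $w$ be a nonconstant polynomial of degree at most two with
$$w'^2-2ww''=s^2.\tag{2.4}$$
Finally we require one of the following.

**(I)** $[t_-,t_+]=[-1,1]$, and $w>0$ on this interval.

**(II)** $[t_-,t_+]=[0,1]$, and $w=t(2+At)$ with $A>-2$. Here $P\to N$ is the Hopf bundle $S^{2n-1}\to\mathbb{CP}^m$ with its standard connection, $h$ is the Fubini–Study metric of holomorphic curvature 4, and $s=2$.

**Proposition 2.2.** *In the second case of Lemma 2.1, the zero set $Z$ of $\xi$ is a union of two submanifolds of codimension at least two. Up to homothety, $M_0=M\setminus Z$ is of the form (2.2)–(2.4), of type (I) or (II), and $\lambda-\mu$ is a nonzero constant multiple of $w$.*

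*Proof.* Put $p=f^2|\varphi|$, and on $U$ put $h=\tilde g_\perp/p$. By Lemma 1.1 and (2.1), $dp$ vanishes on $\mathcal D^\perp$, and $\mathcal L_vh=\mathcal L_\xi h=0$.

The Hessian $H=\tilde\nabla v$ is symmetric and commutes with $J$. By (2.1) it preserves $\mathcal D$, hence also $\mathcal D^\perp$. Since $2\tilde g(H\cdot,\cdot)=\mathcal L_v\tilde g$, there is a function $\psi$ on $U$ such that
$$H=\psi I\ \text{ on }\mathcal D,\qquad H=\frac{v(p)}{2p}I\ \text{ on }\mathcal D^\perp.\tag{2.5}$$

*Step 1. The zeros of $\xi$.* Let $y\notin U$, and let $\partial_r$ be the radial field on a small punctured $g$-ball about $y$. By Lemma 1.2, $\partial_r\in\mathcal D$ on a dense set. So $v\in\operatorname{span}\{\partial_r,J\partial_r\}$ throughout the punctured ball. Letting $r\to0$ we get $v(y)\in\operatorname{span}\{X,JX\}$ for every unit vector $X\in T_yM$. Since $n\ge2$, this forces $v(y)=0$.

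The first integral $g(\xi,\dot\gamma)$ now vanishes on all geodesics through $y$, so $v$ is proportional to $\partial_r$. Hence every vector is an eigenvector of $H_y$. Thus $H_y=\psi(y)I$, where $\psi(y)$ extends $\psi$ continuously. In particular $M_0\subset U$.

If instead $y\in Z\cap U$, then $H_y$ vanishes on $\mathcal D^\perp$, by (2.5).

A nonzero Killing field has nonzero derivative at each of its zeros. Its zero set is a disjoint union of closed submanifolds of codimension at least two, tangent to the kernel of that derivative [Ko]. Here the derivative is $JH$. So in both cases $\psi\ne0$ on $Z$, and $H=\psi I$ on the normal spaces of $Z$. Consequently each component of $Z$ is a nondegenerate manifold of local minima or of local maxima of $u$.

*Step 2. The circle bundle.* Every trajectory of $v$ in $M_0$ runs from a component of local minima to a component of local maxima. These components are repelling and attracting respectively, so they depend on the trajectory in a locally constant way. Since $M_0$ is connected, $Z$ has just two components $Z_-$ and $Z_+$, on which $u$ takes its extreme values $u_-<u_+$.

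Put $Q=\tilde g(v,v)$. The flow of $v/Q$ identifies $M_0$ with $(u_-,u_+)\times P$, where $P$ is a level set of $u$. This $P$ is compact and connected. We have $dQ=2\psi\,du$, and $dp$ vanishes on $\xi$ and on $\mathcal D^\perp$. So $Q$, $\psi$ and $p$ are functions of $u$. In particular $\psi$ is constant on $Z_-$ and on $Z_+$. Rescale $u$ so that $\psi=1$ on $Z_-$.

Near $Z_\pm$, the normal exponential map conjugates the flow of $\xi$ to the rotation of the normal spaces with angular velocity $\psi$. So the orbits in $M_0$ near $Z_-$ have least period $2\pi$. Since $\xi$ commutes with $v/Q$, the same is true of all orbits in $M_0$. It follows that $\psi=-1$ on $Z_+$, and that $P$ is a principal circle bundle over $N=P/S^1$.

*Step 3. The metric $\tilde g$.* Put $\theta=\tilde g(\xi,\cdot)/Q$ and $\omega_h=h(J\cdot,\cdot)$, so that $\tilde\omega=du\wedge\theta+p\,\omega_h$. By (2.5),
$$d(Q\theta)=\mathcal L_v\tilde\omega=2\psi\,du\wedge\theta+v(p)\,\omega_h,\qquad\text{whence}\qquad d\theta=\frac{dp}{du}\,\omega_h .$$
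Therefore $\mathcal L_v\theta=0$. As $\mathcal L_v\omega_h=0$ too, $s=dp/du$ is constant. Replacing $u$ by $-u$ if necessary, we may assume that $s\ge0$.

The fields $v$ and $\xi$ preserve $h$ and $J$, so $h$ and $J$ descend to a Hermitian structure on $N$. It is Kähler because $0=d\tilde\omega=p\,d\omega_h$. Thus
$$\tilde g=\frac{du^2}{Q}+Q\theta^2+ph .$$

*Step 4. The set $M\setminus U$.* This set is $\{p=0\}$. The function $p$ is affine and nondecreasing in $u$, and positive on $(u_-,u_+)$. So either $U=M$, or $M\setminus U=Z_-$. In the latter case $Z_-$ is a single point $y$, by Step 1.

In normal coordinates at $y$, the trajectories of $v$ are rays and $\xi$ generates scalar multiplication on $T_yM=\mathbb C^n$. This identifies $P\to N$ with the Hopf bundle. Pull back $\theta$, $h$ and $J|_{\mathcal D^\perp}$ to the unit sphere by the dilation with ratio $r$. The results do not depend on $r$. As $r\to0$, the pullbacks of $r^{-2}g$ and $J$ tend to the Euclidean metric and to $J_y$. Hence $\theta$ and $J|_{\mathcal D^\perp}$ are the standard ones, and $h$ is a constant multiple of the Fubini–Study metric. Multiplying $p$ by a constant, we make this multiple 1. Then $s=2$.

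*Step 5. The metric $g$.* Put
$$dt=f^{-2}du,\qquad z=Q/f^2,\qquad w=p/f^2.$$
Then $g=f^{-2}\tilde g$ has the form (2.2), and $w$ is a constant multiple of $|\varphi|$. Writing $f_u=df/du$, we have $z'=2\psi-2Qf_u/f$, which gives (2.3).

The functions $\ell_1=1/f$ and $\ell_2=p/f$ have $t$-derivatives $-f_u$ and $sf-pf_u$. Both derivatives are constant, because $f$ and $p$ are affine in $u$. Moreover
$$w=\ell_1\ell_2,\qquad\ell_1\ell_2'-\ell_1'\ell_2=s,\tag{2.6}$$
and (2.4) follows. If $w$ were constant, then $f$, $\lambda-\mu$ and $\lambda-2\mu$ would be constant, and so would $u$.

Finally, a homothety multiplies $t,z,w$ by the same constant. With a translation of $t$, this yields (I) if $U=M$ and (II) otherwise. $\diamondsuit$

## 3. Construction of the compact Hermitian manifolds

Let $L=P\times_{S^1}\mathbb C$. Let $\bar J$ be equal to $-J$ on $\mathcal D$ and to $J$ on $\mathcal D^\perp$. It induces the orientation opposite to that of $J$.

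**Proposition 3.1.** *Take data (2.2)–(2.4) with $z$ smooth on $[t_-,t_+]$. Then $(g,J)$ extends to a conformally Kähler Hermitian structure on $\mathbb P(L\oplus\mathcal O)$ in case (I), and on $\mathbb{CP}^n$ in case (II). It is Kähler if and only if $w'\equiv s$.*

*The structure $\bar J$ is integrable and conformally Kähler. It extends to the whole manifold in case (I), and to the complement of exactly one point in case (II).*

*Proof.* The function $r=\exp\int dt/z$ maps $(t_-,t_+)$ onto $(0,\infty)$. It identifies $(t_-,t_+)\times P$ with the complement of the zero section in $L$. Since $r\partial_r=z\partial_t$, the structures $J$ and $\bar J$ become those which the connection defines on $L$ and on the conjugate bundle. They are integrable, because the curvature has type $(1,1)$, and they extend over the zero and infinity sections.

By (2.3), $r^2/(t-t_-)$ is smooth and positive near $t_-$. So $t$ and $z/r^2$ are smooth functions of $r^2$ near $0$, and the latter is positive. Since
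$$g=\frac z{r^2}(dr^2+r^2\theta^2)+wh,$$
the metric extends over the zero section when $w(t_-)>0$. The same argument with $1/r$ applies at $t_+$.

In case (II) the complement of the zero section is $\mathbb C^n\setminus\{0\}$. With $g_0$ the Euclidean metric,
$$g=\frac w{r^2}\,g_0+\frac{z-w}{r^4}\big((r\,dr)^2+(r^2\theta)^2\big).$$
This is a smooth metric at the origin, because $z-w=O(t^2)$. Adding the infinity section to $\mathbb C^n$ gives $\mathbb{CP}^n$. The limit of $\bar J$ at the origin depends on the direction of approach.

By (2.4) we can factor $w$ as in (2.6), with $\ell_1,\ell_2$ affine and positive on $(t_-,t_+)$. In case (II), $\ell_1=1+At/2$ and $\ell_2=2t$. The fundamental forms of $J$ and $\bar J$ are $\omega=dt\wedge\theta+w\omega_h$ and $\bar\omega=-dt\wedge\theta+w\omega_h$. By (2.6), the forms $\ell_1^{-2}\omega$ and $\ell_2^{-2}\bar\omega$ are closed. Also $d\omega=(w'-s)\,dt\wedge\omega_h$. $\diamondsuit$

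## 4. Eigenvalues of the Ricci tensor

Write (2.2) as $d\sigma^2+g_\sigma$, where $g_\sigma=F^2\theta^2+G^2h$, $F^2=z$ and $G^2=w$. A dot denotes $d/d\sigma=\sqrt z\,d/dt$. The shape operator $B$ of the level sets has eigenvalue $\dot F/F$ on $\xi$ and $\dot G/G$ on $\mathcal D^\perp$.

The Gauss, Codazzi and Riccati equations give
$$\rho(\partial_\sigma,\partial_\sigma)=-\ddot F/F-2m\ddot G/G,\qquad\rho|_{TP}=\rho_{g_\sigma}-g\big((\dot B+(\operatorname{tr}B)B)\,\cdot,\cdot\big).$$
The mixed terms vanish, since $B$ has constant trace and zero divergence on each level set. The eigenvalues of $\dot B+(\operatorname{tr}B)B$ are $\frac12w^{-m}(w^mz')'$ and $\frac12w^{-m}(w^{m-1}zw')'$.

By O'Neill's formulae ([ON], [Bes, Ch. 9]), $\rho_{g_\sigma}$ equals $\frac{ms^2z}{2w^2}g$ on $\xi$ and $\rho_h-\frac{s^2z}{2w^2}g$ on $\mathcal D^\perp$, with no mixed terms.

Put
$$Y=w^mz,\qquad W(Y)=Y'w'-Yw''.$$
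Using (2.4), we find that $\rho(\mathcal D,\mathcal D^\perp)=0$ and
$$\rho|_{\mathcal D}=\Big(-\frac{z''}2-\frac{mz'w'}{2w}+\frac{ms^2z}{2w^2}\Big)g,\qquad\rho|_{\mathcal D^\perp}=\rho_h-\frac{W(Y)}{2w^{m+1}}\,g.\tag{4.1}$$
Since $w'''=0$, we have $W(Y)'=Y''w'$. For a polynomial $q(\eta)$ put $R(\eta)=\frac d{d\eta}\big(\eta^mq(\eta)\big)$. Then
$$W(Y)-w^mq(w)\ \text{ is constant}\iff Y''=R(w).\tag{4.2}$$

**Theorem 4.1.** *A Hermitian manifold satisfies $(*)$ if and only if one of the following holds.*

*(a) It is compact, connected and Kähler, and locally the product of a surface of constant curvature and a Kähler–Einstein manifold, with different Einstein constants.*

*(b) It is homothetic to a manifold of Proposition 3.1 for which $\rho_h=\kappa h$ with $\kappa$ constant, and*
$$W(Y)=w^mq(w),\qquad q(0)=2\kappa,\tag{4.3}$$
*for some polynomial $q$ of degree exactly two.*

*In case (b), $Y$ is a polynomial, and $\lambda-\mu=\beta w$ with a constant $\beta\ne0$. So on $\mathbb P(L\oplus\mathcal O)$ the eigenvalues differ everywhere and $g$ is bi-Hermitian. On $\mathbb{CP}^n$ they coincide at exactly one point, the point where $\bar J$ is undefined.*

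*Proof.* Assume $(*)$. The first case of Lemma 2.1 gives (a), by de Rham's local splitting theorem.

In the second case, Lemma 1.2 and Proposition 2.2 give $\mu=\alpha+\beta w$ with constants $\alpha$ and $\beta\ne0$. By (4.1), $\rho_h$ is then $h$ times a function of $t$. As $\rho_h$ and $h$ live on $N$, this function is a constant $\kappa$. So (4.3) holds with
$$q(\eta)=2(\kappa-\alpha\eta-\beta\eta^2).\tag{4.4}$$
By (4.2), $Y$ is a polynomial. The rational function $z=Y/w^m$ is bounded by (2.3), hence smooth on $[t_-,t_+]$. Proposition 3.1 therefore provides a compact manifold $M'$.

Removing submanifolds of codimension at least two does not change distances. So $M$ and $M'$ are both the metric completion of $M_0$. The resulting distance-preserving bijection is smooth by the Myers–Steenrod theorem [M-S], and it preserves $J$ by continuity. This proves (b).

Conversely, (a) clearly implies $(*)$. Assume (b), and define $\alpha,\beta$ by (4.4). By (4.1), $\rho$ has an eigenvalue $\lambda(t)$ on $\mathcal D$ and the eigenvalue $\mu=\alpha+\beta w$ on $\mathcal D^\perp$. In particular it is $J$-invariant. The contracted Bianchi identity reads
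$$\lambda'+m\frac{w'}w(\lambda-\mu)=\lambda'+m\mu',$$
so $\lambda-\mu=\beta w$ and $\lambda-2\mu=-\alpha$.

The distribution $\mathcal D$ is integrable. It is totally geodesic, because horizontal lifts of vector fields on $N$ commute with $\partial_t$ and $\xi$ and annihilate $z$. Since $g_\perp/\varphi=-h/\beta$, Lemma 1.1 shows that the tensor (1.1) is Killing. By continuity $(*)$ holds on the compact manifold, where $\mathcal D$ extends over the added sections as the tangent distribution of the fibres. $\diamondsuit$

## 5. Solutions of the linear ODE

Put $w_\pm=w(t_\pm)$. In case (I), the conditions (2.3) become
$$Y(\pm1)=0,\qquad Y'(\pm1)=\mp2w_\pm^m.\tag{5.1}$$
Given $q$, define $Y$ by $Y''=R(w)$ and the two conditions at $t=1$. By (4.2), this $Y$ satisfies (4.3) and (5.1) if and only if
$$\begin{gathered}q(0)=2\kappa,\qquad q(w_+)=-2w'(1),\\ \int_{-1}^1R(w)\,dt=-2(w_+^m+w_-^m),\qquad\int_{-1}^1tR(w)\,dt=-2(w_+^m-w_-^m).\end{gathered}\tag{5.2}$$
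These are four linear equations for the three coefficients of $q$. The metrics of type (I) correspond to their solutions with $\deg q=2$ and $Y>0$ on $(-1,1)$.

**Theorem 5.1.** *Let $(N,h)$ be a compact connected Kähler–Einstein manifold of complex dimension $n-1\geq1$, with $\rho_h=\kappa h$. Let $(P,\theta)$ be a circle bundle over $N$ with $d\theta=s\omega_h$, $s\ge0$. The metrics of Theorem 4.1(b) exist as follows.*

*(a) If $s>0$, then $\mathbb P(L\oplus\mathcal O)$ carries infinitely many pairwise non-homothetic, non-Kähler metrics of type (I).*

*(b) A Kähler metric of type (I) with these data exists if and only if $s>0$ and*
$$\kappa>s\ \ (n=2),\qquad0<\kappa<s\ \ (n=3),\qquad\kappa<s\ \ (n\ge4).$$

*(c) If $s=0$, then a metric of type (I) with these data exists if and only if $\kappa>0$ or $n\ge4$.*

*(d) On $\mathbb{CP}^n$ there is exactly one metric of type (II) for each $A\in[-1,0)\cup(0,\infty)$, and for each $A<-1$ sufficiently close to $-1$. There is none for $A=0$, so no metric of type (II) is Kähler.*

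Parts (b) and (c) come from the following lemma. It also shows that positivity is automatic whenever $w'$ has no zero in $[-1,1]$; the case $w'<0$ follows by the reflection $t\mapsto-t$.

**Lemma 5.2.** *Let $w>0$ and $w'>0$ on $[-1,1]$. There is exactly one pair $(q,Y)$ with $\deg q\le2$ which satisfies $W(Y)=w^mq(w)$ and (5.1). For this pair $\deg q=2$, $Y>0$ on $(-1,1)$, and*
$$\frac{q(0)}2=w(0)-\frac{w''}2-\frac c2\,w_-w_+,\qquad c=\frac{m\int_{-1}^1w^{m-1}(1-t^2)\,dt}{\int_{-1}^1w^m(w-w_-)(w_+-w)\,w'^{-2}\,dt}.\tag{5.3}$$

*Proof.* Given the equation and $Y(\pm1)=0$, the conditions on $Y'$ say that $q(w_\pm)=\mp2w'(\pm1)$. The function $W(1-t^2)=2w(0)-w''-2w$ is affine in $w$ and takes these same values at $t=\pm1$. Hence
$$q(w)=W(1-t^2)+c\,(w-w_-)(w_+-w)$$
for some constant $c$.

Since $W(Y)=w'^2(Y/w')'$, a solution with $Y(\pm1)=0$ exists if and only if $\int_{-1}^1w^mq(w)w'^{-2}dt=0$, and it is then unique. Integration by parts gives
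$$\int_{-1}^1w^m\,W(1-t^2)\,w'^{-2}\,dt=-m\int_{-1}^1w^{m-1}(1-t^2)\,dt.$$
This yields (5.3). In particular $c>0$, so $\deg q=2$.

As $q(w_-)>0>q(w_+)$, the quadratic $q$ changes sign exactly once between $w_-$ and $w_+$. So $Y/w'$ first increases from $0$ and then decreases to $0$. $\diamondsuit$

*Proof of Theorem 5.1.*

**The case $s>0$, $w$ even.** Rescaling $h$ multiplies $w,s,\kappa$ by the same factor. For $0<k<1$ we may thus assume that $s=2k$ and $\kappa=\nu k$, where $\nu$ does not depend on $k$. Take $w=1-k^2t^2$, which satisfies (2.4). The last equation of (5.2) is then trivial, and the others read
$$q(0)=2\nu k,\qquad q(1-k^2)=4k^2,\qquad\int_0^1R(1-k^2t^2)\,dt=-2(1-k^2)^m .$$
At $k=0$ this linear system becomes $q(0)=q(1)=0$, $q'(1)=-2$. Its unique solution is $q=2\eta(1-\eta)$.

So for small $k>0$ there is a solution close to this one. It has degree two, and $Y''=R(w)$ is uniformly close to $-2$. Thus $Y$ is concave, and hence positive on $(-1,1)$. The homothety invariant $\min|\lambda-\mu|/\max|\lambda-\mu|$ equals $1-k^2$, and $w'\not\equiv s$. This proves (a).

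**The Kähler case.** Here $w'=s$, so $s>0$ and $w=\frac sx(1+xt)$ with $0<x<1$. Put $I_j=\int_{-1}^1(1+xt)^j(1-t^2)\,dt$. By Lemma 5.2, the metric exists if and only if
$$\frac\kappa s=\frac1x\Big(1-\frac m2(1-x^2)\frac{I_{m-1}}{I_m}\Big).$$
For $m=1$ the right side is $(1+x^2)/(2x)$, with range $(1,\infty)$. For $m=2$ it is $6x/(5+x^2)$, with range $(0,1)$. For $m\ge3$ it is less than 1, because $I_m<(1+x)I_{m-1}$. In that case it tends to $-\infty$ as $x\to0$ and to $1$ as $x\to1$. This proves (b).

**The case $s=0$.** By (2.4), $w$ is a square. After a reflection of $t$ we have $w=b(1+xt)^2$, with $b>0$ and $0<x<1$. Then
$$\frac{(w-w_-)(w_+-w)}{w'^2}=(1-t^2)\,\frac{(2+xt)^2-x^2}{4(1+xt)^2}.$$
By Lemma 5.2, the metric exists if and only if $\kappa=b\,C(x)\Phi(x)$, where $C$ is a positive function of $x$ and
$$\Phi(x)=\int_{-1}^1(1+xt)^{2m-2}(1-t^2)\big[\,4-2m+4xt+x^2(t^2+2m-1)\,\big]dt .$$
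Since $b>0$ is arbitrary, only the sign of $\Phi$ matters. The term $4xt$ contributes a nonnegative amount, so $\Phi>0$ on $(0,1)$ if $m\le2$. If $m\ge3$, then $\Phi(0)<0<\Phi(1)$, so $\Phi$ takes negative, zero and positive values on $(0,1)$. This proves (c).

**The case $M=\mathbb{CP}^n$.** Now $\kappa=2n$ and $w=t(2+At)$. By (4.2) we have to solve
$$Y''=w^{m-1}(4mn+b_1w+b_2w^2),\qquad Y(0)=Y'(0)=Y(1)=0,\qquad Y'(1)=-2w_+^m,$$
where $b_1,b_2$ are nonzero multiples of the two free coefficients of $q$. Any solution has $Y=(2t)^{m+1}+\cdots$, so the conditions $z(0)=0$ and $z'(0)=2$ hold automatically.

Let $A\ge-1$, so that $w$ is strictly increasing on $[0,1]$. The conditions at $t=1$ are two linear equations for $b_1,b_2$. For a solution of the homogeneous system, $Y$ has double zeros at $0$ and $1$. By Rolle's theorem $b_1+b_2w$ then has two zeros in $(0,1)$, so $b_1=b_2=0$. Hence there is exactly one solution $Y$.

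This $Y$ is positive near both ends. If it were not positive on $(0,1)$, then $Y'$ would have three zeros there, besides the zero at $0$. The nonzero polynomial $4mn+b_1\eta+b_2\eta^2$ would then have three roots, which is impossible.

It remains to decide when $\deg q=2$. Suppose that $\deg q\le1$. From $q(0)=4n$ and $q(w_+)=-2w'(1)$ we get
$$q(w)=4(1-w)+4m(1-w/w_+).$$
Put $Y_0=2t(1-t)w^m$ and $y=1+At$. Then $W(Y_0)=w^m\big(4(1-w)+8m(1-t)y^2/(1+y)\big)$, and therefore
$$w'^2\Big(\frac{Y-Y_0}{w'}\Big)'=W(Y-Y_0)=4mA\,w^m\,t(1-t)\Big(\frac1{2+A}-\frac{1+2y}{1+y}\Big).$$
The last factor is negative on $(0,1)$, since $2+A\ge1$ and $y>0$. On the other hand $(Y-Y_0)/w'$ tends to $0$ at both ends, because $Y-Y_0$ has double zeros there. Hence $A=0$.

For $A=0$, which is the condition $w'\equiv s$, the unique solution is indeed $Y_0$, and it has $\deg q=1$. It gives the Fubini–Study metric, which does not satisfy $(*)$.

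Finally, invertibility of the linear system, the equality $\deg q=2$, and positivity of $z/(t(1-t))$ on $[0,1]$ are open conditions on $A$. So they persist for $A$ slightly less than $-1$. This proves (d). $\diamondsuit$

*Remark.* The two families on $\mathbb{CP}^n$ in [J-1] correspond to $1+A\in(0,1)$ and $1+A\in(1,\infty)$. Taking $P$ trivial in (c) gives the warped products on $\mathbb{CP}^1\times N$ found there.
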